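# Closing of the Stability Band of Hexagons with Broken Chiral Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when chirality can make steady hexagons unstable at every wavenumber, before their Hopf bifurcation, in three coupled Ginzburg–Landau equations. For the family analyzed by Echebarria and Riecke, who found no such regime, this is possible if and only if the control parameter μ exceeds 35/[4(1+2ν)], where ν is the mean cross-coupling coefficient. Both chiral terms are needed, but they can be arbitrarily small if ν is close to 1 and μ is large. At the band center we solve the side-band problem exactly for all perturbation wavevectors. The only possible instability there is steady, short-wave and oblique to the lattice. All results are analytical.

## I. Introduction

Rotation can deprive a convecting layer of all its stable roll patterns. Küppers and Lortz [1] showed that above a critical rotation rate each set of rolls gives way to one with another orientation, and Busse and Heikes [2] observed the resulting persistent dynamics. For hexagons, Swift [3] and Soward [4] found that rotation turns the transition to rolls into a Hopf bifurcation. Below it, a counterpart of the Küppers–Lortz regime would have to come from perturbations that break the periodicity of the pattern.

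Side-band perturbations of hexagons were studied without rotation by Sushchik and Tsimring [5], and with rotation by Echebarria and Riecke [6]. The latter derived the long-wave stability limits from Ginzburg–Landau equations and located short-wave instabilities numerically. In all their cases a band of stable wavenumbers survived. A closing of the band has been found numerically in other models: by Sain and Riecke [7] in a Swift–Hohenberg equation, by Mancho, Riecke and Sain [8] in a long-wave equation for Marangoni convection, and by Young and Riecke [9] in amplitude equations coupled to a mean flow. The apparent persistence of the band at small amplitudes was the reason given in [8] for going beyond the Ginzburg–Landau description.

Here we prove that the band does close in the original equations of [6], and we obtain the sharp threshold. We also prove that it cannot close at the parameter values used there.

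Section II sets up the linear problem and states the results. Section III solves the problem at the band center. Sections IV and V treat all wavenumbers, for strong and for weak chirality. Section VI contains the conclusions.

## II. Amplitude equations

The equations of [6] are

$$
\begin{aligned}
\partial_tA_1={}&\mu A_1+(\mathbf n_1\!\cdot\!\nabla)^2A_1+\bar A_2\bar A_3
-A_1\big[|A_1|^2+(\nu+\tilde\nu)|A_2|^2+(\nu-\tilde\nu)|A_3|^2\big]\\
&+i(\alpha_1+\tilde\alpha)\bar A_2(\mathbf n_3\!\cdot\!\nabla)\bar A_3
+i(\alpha_1-\tilde\alpha)\bar A_3(\mathbf n_2\!\cdot\!\nabla)\bar A_2\\
&+i\alpha_2\big[\bar A_2(\boldsymbol\tau_3\!\cdot\!\nabla)\bar A_3-\bar A_3(\boldsymbol\tau_2\!\cdot\!\nabla)\bar A_2\big]
\end{aligned}\tag{1}
$$

and their cyclic permutations. The unit vector $\mathbf n_j$ has polar angle $2\pi(j-1)/3$, and $\boldsymbol\tau_j$ is its unit normal. The chiral coefficients are $\tilde\nu$ and $\tilde\alpha$. We assume $b=1+2\nu>0$.

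As in [6], a hexagon is an equilateral solution $A_j=He^{iK\mathbf n_j\cdot\boldsymbol\xi}$, where $\boldsymbol\xi$ is the position, $H\ne0$ is real, and

$$\mu=K^2+bH^2-\zeta H,\qquad \zeta=1+2\alpha_1K.\tag{2}$$

Define

$$
\begin{gathered}
u=2(1-\nu)H^2+2\zeta H,\qquad v=2bH^2-\zeta H,\qquad h=3\zeta H,\\
\omega=2\sqrt3H^2\tilde\nu,\qquad \gamma=\sqrt3H\tilde\alpha,\qquad\kappa=2K .
\end{gathered}
$$

Replace $H$ in $A_j$ by $H+r_j+i\phi_j$, linearize, take normal modes $e^{\sigma t+i\mathbf Q\cdot\boldsymbol\xi}$, and put $\phi=iy$. The growth rates are the roots of $F(\sigma)=\det(\sigma+M)$, where $M$ acts on $(r,y)$ as

$$
M=\begin{pmatrix}q^2+N&-(\kappa+\gamma\varepsilon)q+B\\-(\kappa-\gamma\varepsilon)q-B&q^2+hP\end{pmatrix}.\tag{3}
$$

Here $q=\operatorname{diag}(\mathbf n_j\cdot\mathbf Q)$, $P$ is the orthogonal projection on $(1,1,1)$, $(\varepsilon f)_j=(f_{j+1}-f_{j-1})/\sqrt3$, and

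$$
N=vP+u(1-P)+\omega\varepsilon,\qquad
B=H\big[\alpha_1(3P-1)q-\sqrt3\,\alpha_2\,\varepsilon\operatorname{diag}(\boldsymbol\tau_j\cdot\mathbf Q)\big].
$$

At $\mathbf Q=0$ the roots are $-v$, $-h$, $-u\pm i\omega$ and two zeros due to translations. We call a hexagon *stable* if, apart from these two zeros, all roots have negative real part for all $\mathbf Q$. It is *unstable* if some root has positive real part. The band is *closed* if every hexagon is unstable.

To display the dependence on $\mathbf Q$, write

$$\mathbf Q=2a(\cos\theta,\sin\theta),\qquad x=a^2,\qquad c=\cos3\theta,\qquad s=\sin3\theta .$$

With $\theta_j=\theta-2\pi(j-1)/3$, use the orthonormal basis

$$e_0=(1,1,1)/\sqrt3,\qquad e_l=\sqrt{2/3}\,(\cos\theta_j),\qquad e_t=\sqrt{2/3}\,(\sin\theta_j).$$

Then $\varepsilon e_0=0$, $\varepsilon e_l=e_t$, $\varepsilon e_t=-e_l$, and

$$
q=a\begin{pmatrix}0&\sqrt2&0\\ \sqrt2&c&s\\0&s&-c\end{pmatrix},\qquad
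q^2=x\begin{pmatrix}2&\sqrt2c&\sqrt2s\\ \sqrt2c&3&0\\ \sqrt2s&0&1\end{pmatrix}.\tag{4}
$$

We denote the $(l,t)$ components of $r,y$ by $\mathbf r,\mathbf y$, and abbreviate

$$
g=\binom cs,\quad \Sigma=\begin{pmatrix}c&s\\s&-c\end{pmatrix},\quad D=\begin{pmatrix}3&0\\0&1\end{pmatrix},\quad
(U,V,W)=(\sigma+u,\ \sigma+v,\ \sigma+h).
$$

Following the general stability analysis of [6], we set $\alpha_1=\alpha_2=0$, except at the end of Section IV. The *central hexagon* has $K=0$ and $H=(1+\sqrt{1+4b\mu})/(2b)$. It satisfies $u,v,h>0$ exactly when

$$-\frac1{4b}<\mu<\mu_H,\tag{5}$$

where $\mu_H=(\nu+2)/(\nu-1)^2$ for $\nu>1$ and $\mu_H=\infty$ for $\nu\le1$. We shall prove the following.

**Result 1.** *Assume (5). At any $\mathbf Q\neq0$, all modes of the central hexagon decay if the polynomial $\Delta$ in (10) is positive. If $\Delta<0$, exactly one mode grows, and its growth rate is real. The central hexagon is stable if $\tilde\nu\tilde\alpha=0$, or $H|\tilde\nu|\le3$, or $v\le2h$.*

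**Result 2.** *Assume (5). There are values of $\tilde\nu,\tilde\alpha$ for which the band is closed if and only if*

$$\boxed{\ \mu>\mu_*=\frac{35}{4(1+2\nu)}\ }\tag{6}$$

*The interval $\mu_*<\mu<\mu_H$ is nonempty if and only if $\nu<3$.*

**Result 3.** *Let $\tilde\nu\tilde\alpha\ne0$, and let $I\subset(0,\infty)$ be compact. There is a $\mu_0$ such that the band is closed for all $\mu>\mu_0$ and $\nu\in I$. In particular, it closes below $\mu_H$ whenever $\nu$ is sufficiently close to 1.*

## III. General stability analysis at the band center

Throughout this section $K=0$ and $u,v,h,x>0$.

### A. Dispersion relation

Let $T=\varepsilon\Sigma$. This matrix is symmetric and satisfies $T^2=1$, $Tg=e_t$ and $T\varepsilon T=-\varepsilon$. The $r_0$ and $y_0$ equations give

$$r_0=-\frac{\sqrt2x\,g\cdot\mathbf r}{V+2x},\qquad y_0=-\frac{\sqrt2x\,g\cdot\mathbf y}{W+2x}.$$

With $\mathbf R=\mathbf r+\sqrt2gr_0$ and $\mathbf Y=\mathbf y+\sqrt2gy_0$, it follows that

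$$\mathbf r=(1+2xgg^T/V)\mathbf R,\qquad \mathbf y=(1+2xgg^T/W)\mathbf Y .$$

The remaining equations are $(Z_r+\omega\varepsilon)\mathbf r=a\gamma T\mathbf Y$ and $Z_Y\mathbf Y=-a\gamma T\mathbf R$, where

$$
Z_r=U+xD-\frac{2x^2gg^T}{V+2x},\qquad
Z_Y=\sigma+xD+\frac{2x}{W}\operatorname{diag}(\sigma+2x,\sigma)\,gg^T.\tag{7}
$$

Put $Z=TZ_rT$ and $X=\operatorname{diag}(1,1+2x/V)Z_Y$. Taking $T\mathbf r$ and $\mathbf Y$ as unknowns and keeping the determinants of these transformations, we obtain

$$
F=VW\det\begin{pmatrix}Z-\omega\varepsilon&-a\gamma\\a\gamma&X\end{pmatrix}
=VW\det\big[(Z-\omega\varepsilon)X+x\gamma^2\big].\tag{8}
$$

To expand (8) we use

$$
Z=\begin{pmatrix}U+x+2xs^2&-2xcs\\-2xcs&U+x+2xc^2-\frac{2x^2}{V+2x}\end{pmatrix},\qquad
\operatorname{tr}(\varepsilon X)=\frac{4x^2cs\,v}{VW}.
$$

The result is

$$
F=x^2\gamma^4VW+x\gamma^2G+\big[\Pi_r+\omega^2(V+2x)\big]\Pi_y-4v\omega\gamma^2x^3cs,\tag{9}
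$$

where

$$
\begin{aligned}
\Pi_r&=(V+2x)\det Z_r=(U+3x)[V(U+x)+2xU]+4x^3c^2,\\
\Pi_y&=W\det Z_Y=\sigma(\sigma+3x)^2+h(\sigma+x)(\sigma+3x)+4x^3c^2 ,
\end{aligned}
$$

and $G=VW\operatorname{tr}(ZX)$. In this trace the terms containing $c^2s^2$ cancel, leaving

$$
\begin{aligned}
G={}&c^2\Big\{V(U+x)\big[(\sigma+3x)W+2x(\sigma+2x)\big]+\big[(U+2x)(V+2x)+xV\big](\sigma+x)W\Big\}\\
&+s^2\Big\{VW(U+3x)(\sigma+3x)+\big[U(V+2x)+xV\big]\big[(\sigma+x)W+2x\sigma\big]\Big\}.
\end{aligned}
$$

Only the last term of (9) can contribute a negative coefficient, and it is independent of $\sigma$. In particular $F'(0)>0$. The constant coefficient is $F(0)=x^2\Delta$, with

$$
\Delta=vh\gamma^4-4v\omega\gamma^2xcs+\omega^2(v+2x)(3h+4xc^2)+4v\gamma^2x^2c^2+\Delta_+,\tag{10}
$$

$$
\Delta_+=\gamma^2\big\{h[4uv+2ux+6vx+4vxs^2+4x^2c^2]+4uvxc^2\big\}+(3h+4xc^2)\Pi_r(0)>0 .
$$

### B. Absence of oscillatory instabilities

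We show that $F(i\Omega)\ne0$ for $\Omega>0$. Since $F$ is homogeneous in $\sigma,u,v,h,\omega,\gamma^2,x$, we may set $x=1$. High and low frequencies need different arguments.

*Case $\Omega^2\ge v/(3v+6)$.* As in the passivity arguments of network theory, we show that the block matrix in (8) has a positive definite Hermitian part and is therefore invertible. The terms in $\omega$ and $\gamma$ are skew. The Hermitian part of $Z$ is at least $u+1-2/(v+2)>0$. It remains to treat $X$.

With $\eta=\sigma/W$,

$$
X=\sigma+2\eta\,gg^T+\frac{2\sigma}{V}e_te_t^T+D+E,\qquad
E=\begin{pmatrix}4c^2/W&4cs/W\\4cs\eta/V&(2+4s^2\eta)/V\end{pmatrix}.
$$

For $\sigma=i\Omega$ the first three terms have nonnegative Hermitian parts. The Hermitian part $S$ of $E$ has entries

$$
S_{ll}=\frac{4c^2h}{|W|^2},\qquad
S_{tt}=\frac{2v}{|V|^2}+\frac{4s^2\Omega^2(v+h)}{|VW|^2},\qquad
S_{tl}=\frac{2cs\,[vh+i\Omega(v+2h)]}{V|W|^2}.
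$$

Hence $\det S=4c^2v(2h-s^2v)/|VW|^2$. Using $4c^2s^2\le1$, $|V|>v$ and $|W|>\Omega$, we find

$$
\det(D+S)\ge3+\frac{6v}{|V|^2}+\det S>\frac{3v^2+6v-v^2/\Omega^2}{|V|^2}\ge0 .
$$

The diagonal of $D+S$ is positive, so $D+S$ is positive definite, as required.

*Case $0<\Omega^2<v/(3v+6)$.* Now $\Omega^2<1/3$ and $\Omega^2<v/6$. We show that $\operatorname{Im}F>0$. The last term of (9) is real, and $\operatorname{Im}VW=\Omega(v+h)>0$.

The polynomial $G=\sum G_j\sigma^j$ is quartic, with $G_3=2(u+v+h+6)$. The four products in $G$ have linear coefficients at least

$$4u+9v+3h,\qquad 2u+3v+9h,\qquad 9v+9h,\qquad 6u+3v+3h,$$

respectively. Thus $G_1\ge6u+12v+12h$, whereas $G_3\Omega^2<\frac23(u+v+h)+2v$. It follows that $\operatorname{Im}G=\Omega(G_1-G_3\Omega^2)>0$.

For the third term of (9), define

$$\beta=\arctan\frac\Omega3,\qquad \chi=\arctan\frac{(v+3)\Omega}{v-\Omega^2}.$$

Inspection of the three summands of $\Pi_y$ gives $0<\arg\Pi_y\le\pi/2+2\beta$. Next,

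$$\Pi_r=(\sigma+u+3)\big[\sigma^2+(u+v+3)\sigma+v+u(v+2)\big]+4c^2 .$$

The first factor has argument in $(0,\beta]$. The bracket equals $\sigma^2+(v+3)\sigma+v+u(V+2)$. Since $0<\arg(V+2)\le\chi$, its argument lies in $(0,\chi]$. Therefore

$$0<\arg\big[\Pi_r+\omega^2(V+2)\big]\le\beta+\chi .$$

Finally, $0<\tan3\beta<9\Omega/8$ and $\Omega^2/(v-\Omega^2)<1/(3v+5)$, so

$$\tan\chi\,\tan3\beta<\frac{9(v+3)}{8(3v+5)}<1 .$$

Thus $\chi+3\beta<\pi/2$. The third term of (9) has argument in $(0,\pi)$, and $\operatorname{Im}F>0$.

### C. Stability criterion

Fix $u,v,h,\mathbf Q$ and vary $(\omega,\gamma)$. At $\omega=\gamma=0$ the matrix $M$ is symmetric and positive definite, so all roots are negative. By Section III B a root can reach the imaginary axis only at $\sigma=0$. Since $F'(0)>0$, that root is simple, and nearby it is real with the sign of $-F(0)$. The number of roots in the right half-plane is therefore zero when $\Delta>0$ and one when $\Delta<0$.

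Each of the conditions in Result 1 makes $\Delta$ positive for all $\mathbf Q$.

1. If $\tilde\nu\tilde\alpha=0$, the only indefinite term in (10) vanishes.

2. If $H|\tilde\nu|\le3$, then $|\omega|\le2\sqrt3h$, and
$$
vh\gamma^4+3vh\omega^2+4v\gamma^2x^2c^2\ge v\gamma^2\big(2\sqrt3h|\omega|+4x^2c^2\big)\ge4v\gamma^2|\omega xc| .
$$

3. If $v\le2h$, then
$$vh\gamma^4+8\omega^2x^2c^2\ge4\sqrt{2vh}\,\gamma^2|\omega xc|\ge4v\gamma^2|\omega xc| .$$

This proves Result 1.

For the central hexagon $v\le2h$ means $H\le7/(2b)$, that is, $\mu\le\mu_*$. Hence (6) is necessary for closing. For $\nu>1$ the Hopf bifurcation occurs at $H=1/(\nu-1)$, which exceeds $7/(2b)$ exactly when $\nu<3$.

Condition 2 keeps the band open up to $\mu_H$ whenever $|\tilde\nu|\le3(\nu-1)$, for every $\tilde\alpha$. This covers all the stability diagrams of [6], which have $\nu=2$ and $\tilde\nu\le0.5$.

When the central hexagon is unstable, the instability is short-wave, because $\Delta>0$ for small $x$. It also requires $\tilde\nu\sin6\theta>0$, so it is absent for $\mathbf Q$ along any $\mathbf n_j$ or $\boldsymbol\tau_j$.

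## IV. Closing of the band for strong chirality

We now prove that (6) is sufficient. The ratio

$$\rho=\frac{\gamma^2}{\omega}=\frac{\sqrt3\,\tilde\alpha^2}{2\tilde\nu}$$

is the same for all hexagons. We show that, for $\mu>\mu_*$ and each sufficiently large fixed $\rho$, the band is closed for all sufficiently large $\tilde\alpha$.

Suppose instead that, at fixed $\rho>0$, there is a sequence $\tilde\alpha\to\infty$ with hexagons that are not unstable. They satisfy $v,h\ge0$, so $H\ge1/(2b)$ and $\gamma\to\infty$. By (2), $H$ and $K$ are bounded.

### A. Limiting dispersion relation

Fix $\mathbf Q\ne0$ and put $k=\gamma\kappa$. Introduce $(z_0,\mathbf z)=\gamma(r_0,\mathbf r)$. Multiply the $r_0$ equation by $\gamma$ and the two $\mathbf r$ equations by $\gamma/\omega$. The determinant becomes $F/\omega^2$. Up to errors $O(1/\gamma)$ in the matrix entries, the system is

$$
\begin{aligned}
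(V+2x)z_0+\sqrt2x\,g\cdot\mathbf z-\sqrt2\,ka\,y_l&=0,\\
\varepsilon(\mathbf z-\rho a\Sigma\mathbf Y)&=0,\\
(W+2x)y_0+\sqrt2x\,g\cdot\mathbf y&=0,\\
(\sigma+xD)\mathbf y+\sqrt2x\,gy_0+aT(\mathbf z+\sqrt2gz_0)&=0 .
\end{aligned}\tag{11}
$$

Only one entry contains $k$. Consequently, coefficient by coefficient in $\sigma$,

$$F/\omega^2=F_\infty+O\big((1+|k|)/|\gamma|\big),\tag{12}$$

where $F_\infty$ is the determinant of (11).

Eliminate $\mathbf z$ and $y_0$, and put $C=Z_Y+\rho x\varepsilon$ and $\ell=e_l+2xc\,g/W$. Then

$$
F_\infty=W\det\begin{pmatrix}V+2x&\sqrt2a(\rho xe_l-k\ell)^T\\ \sqrt2a\,e_t&C\end{pmatrix}.
$$

From (7),

$$
\begin{aligned}
W\det C&=\Pi_y+\rho^2x^2W-4\rho x^3cs,\\
We_l^T(\operatorname{adj}C)e_t&=\rho xW-2xcs(\sigma+2x),\\
W\ell^T(\operatorname{adj}C)e_t&=\rho x(W+2xc^2)+2x^2cs .
\end{aligned}
$$

These give the monic quartic

$$
F_\infty=(V+2x)\Pi_y+\rho^2x^2VW-4\rho vx^3cs+2kx^2\big[\rho(W+2xc^2)+2xcs\big].\tag{13}
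$$

### B. Contraction of the band

We use Asner's theorem [10]: if a real polynomial with positive leading coefficient has all its roots in the closed left half-plane, all minors of its Hurwitz matrix are nonnegative. For $F/\omega^2=\sum f_j\sigma^j$ it gives

$$f_j\ge0,\qquad f_2f_3\ge f_1f_4.\tag{14}$$

The sum of the principal $2\times2$ minors of $M$ is $\omega^2+O(\gamma^2)$, so $f_4\to1$. Since $k/\gamma=\kappa$ is bounded, (12) and (13) show that $f_2$ and $f_3$ are bounded and that $f_1=2\rho x^2k+O(1)$. By (14), $k$ is bounded.

Hence $K=O(1/\tilde\alpha)$, and $H$ tends to the amplitude of the central hexagon, for which $v>2h$. Along a subsequence $k$ converges. With these limiting values, the coefficients of $F_\infty$ satisfy (14) for every $\mathbf Q\neq0$.

### C. Instability of the remaining hexagons

We show that no real $k$ has this property when $\rho$ is large. In this subsection the $f_j$ are the coefficients of $F_\infty$, and all constants depend only on $v$ and $h$. For $x\le1$, (13) gives

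$$
f_3=v+h+8x,\qquad f_2=\rho^2x^2+O(1),\qquad f_1=(v+h)\rho^2x^2+2k\rho x^2+O(1).
$$

Thus (14) requires $2k\rho x^2\le8\rho^2x^3+O(1)$. Choosing $x=\rho^{-2/3}$ yields

$$k\le C_0\rho^{1/3}.\tag{15}$$

The constant coefficient is given by

$$
\frac{f_0}{x^2}=\rho^2vh-4\rho vxcs+(v+2x)(3h+4xc^2)+2k\big[\rho(h+2xc^2)+2xcs\big].
$$

Evaluate it at a second wavevector, with

$$c=\rho^{-2/3},\qquad s=\sqrt{1-c^2},\qquad x=\tfrac14v\rho^{5/3}.$$

The bracket multiplying $k$ is positive and $O(\rho^{4/3})$. By (15),

$$\frac{f_0}{x^2}\le-\tfrac12v(v-2h)\rho^2+O(\rho^{5/3}).$$

For $\rho$ above some $\rho_0(v,h)$ the right side is negative, contradicting (14). This completes the proof of Result 2.

The closing persists under small changes of $\mu,\nu,\tilde\nu,\tilde\alpha$. Indeed, hexagons with $H<1/(2b)$ are always unstable, the others form a compact set, and instability is an open condition.

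### D. Nonchiral gradient terms

The same proof closes the band for arbitrary $\alpha_2$, provided

$$
7\alpha_1^2<b,\qquad 4\alpha_1^2\mu\ne1,\qquad \mu>\frac{7(5b+7\alpha_1^2)}{4(b-7\alpha_1^2)^2}.\tag{16}
$$

Equation (2) is still an ellipse. The conditions $v,h\ge0$ give $|\zeta|\le2b|H|$, so $H\to0$ would force $4\alpha_1^2\mu=1$. Thus again $|\gamma|\to\infty$.

Since $PB=2\alpha_1HPq$, Eqs. (11) and (12) hold with $k=\gamma(\kappa-2\alpha_1H)$. All other contributions of $B$ are absorbed in the errors. The limiting hexagon now has $K=\alpha_1H$, and therefore

$$\mu=(b-\alpha_1^2)H^2-H,\qquad v-2h=2(b-7\alpha_1^2)H^2-7H .$$

The last inequality in (16) excludes $0\le H\le7/[2(b-7\alpha_1^2)]$. Hence $v>2h\ge0$, and Section IV C applies unchanged.

## V. Closing of the band for weak chirality

To prove Result 3, fix $\tilde\nu\tilde\alpha\ne0$. Suppose there are hexagons that are not unstable along a sequence $\mu\to\infty$ with $\nu\in I$. Divide $H,K,\mathbf Q$ by $\sqrt\mu$ and $\sigma$ by $\mu$. In (2) and (3) this replaces $\mu$ by 1 and $\zeta$ by $\mu^{-1/2}$. A subsequence converges to a problem with

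$$K^2+bH^2=1,\qquad h=0,\qquad v=2bH^2,\qquad v-u=6\nu H^2 .$$

By continuity of the roots, this problem has no growing mode at any $\mathbf Q$. We exhibit one.

If $H=0$, then $\kappa=\pm2$ and the growth rates are $-q_j^2\pm2q_j$, where $q_j=\mathbf n_j\cdot\mathbf Q$. One of them is positive for small $\mathbf Q\ne0$.

If $H\ne0$, then $v\gamma\omega\ne0$. The substitution $w=qy-\kappa r$, together with $\det q=2a^3c$, gives

$$
F(0)=2a^3c\,\det\hat M,\qquad
\hat M=\begin{pmatrix}q^2+N-\kappa^2-\kappa\gamma\varepsilon&-(\kappa+\gamma\varepsilon)\\ \gamma\varepsilon q&q\end{pmatrix}.\tag{17}
$$

Consider $\theta=\pi/6$, where $c=0$ and $s=1$. By (4), the lower three equations of $\hat M(r,w)^T=0$ are equivalent to

$$w_l=0,\qquad r_t=-\sqrt2r_0,\qquad w_t=\gamma r_l-\sqrt2w_0 .$$

The upper three then act on $(r_0,r_l,w_0)$ through the matrix

$$
\begin{pmatrix}
v-\kappa^2&0&-\kappa\\
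\sqrt2(\omega-\kappa\gamma)&u-\kappa^2+\gamma^2+3x&-\sqrt2\gamma\\
-\sqrt2(u-\kappa^2)&\omega-2\kappa\gamma&\sqrt2\kappa
\end{pmatrix},
$$

whose determinant is

$$\sqrt2\,\big[\kappa(v-u)(u-\kappa^2+\gamma^2+3x)+(\omega-2\kappa\gamma)(\gamma v-\kappa\omega)\big].\tag{18}$$

For $\kappa\ne0$ this is a nonconstant function of $x$, because $v-u>0$. For $\kappa=0$ it equals $\sqrt2\,v\gamma\omega\ne0$. In both cases there is an $x>0$ for which $\hat M$ is invertible at $\theta=\pi/6$.

By (17), $F(0)$ then changes sign as $\theta$ crosses $\pi/6$. On the side where $F(0)<0$, the real monic polynomial $F$ has a positive root. This contradiction establishes the existence of $\mu_0$.

Taking $I=[1/2,2]$, we have $\mu_0<\mu_H$ for all $\nu$ close enough to 1, since $\mu_H\to\infty$ there. Result 3 follows.

## VI. Conclusion

The Ginzburg–Landau equations of [6] have a Küppers–Lortz regime for hexagons, without mean flow and without modes at finite angles to the pattern. For $\alpha_1=\alpha_2=0$ the conditions for it are sharp in two senses:

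- Given $\nu$ and $\mu$ in the range (5), suitable chiral coefficients close the band exactly when $\mu>35/[4(1+2\nu)]$. For $\nu=2$ this is the interval $7/4<\mu<4$.
- Given the chiral coefficients, the band closes for suitable $\nu$ and $\mu$ in that range exactly when $\tilde\nu\tilde\alpha\ne0$.

For $\nu>1$, closing below the Hopf bifurcation requires $|\tilde\nu|>3(\nu-1)$. Rolls are already unstable for $|\tilde\nu|>\nu-1$ [6], so in this regime neither rolls nor equilateral hexagons are stable.

The results concern linear stability within (1). The closing proofs use compactness and give no numerical values for the required $\tilde\alpha$ or $\mu_0$. We have not determined whether a particular fluid reaches these coefficients, whether distorted hexagons can remain stable, or what dynamics follow the instability.
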